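\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fx}{\mathfrak{x}}\newcommand{\fy}{\mathfrak{y}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\rd}{\,\mathrm{d}}\newcommand{\rR}{\mathrm{R}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}\newcommand{\aabs}[1]{\lVert#1\rVert}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\U}{U}
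\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Temp}{Temp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The local character identity for Fourier--Jacobi periods on unitary groups: a proof by multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boisseau, Lu and Xue showed that the matching of test functions in Liu's relative trace formulae is equivalent to an identity of local spherical characters with an explicit constant. We give a simpler proof. We first show that central multipliers preserve matching. One integrated identity then splits into the identities for the individual representations. The argument needs no globalization of representations and no Fourier--Jacobi trace formula on the general linear groups.
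\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the local part of the proof by Boisseau, Lu and Xue \cite{BLX1,BLX2,BLX3} of the Gan--Gross--Prasad (GGP) conjecture for Fourier--Jacobi periods on unitary groups. That proof compares two relative trace formulae due to Liu \cite{Liu}.

\subsection{What is the theorem?}

Let $E/F$ be a quadratic extension of local fields of characteristic zero, Archimedean or not. Put $G=\GL_n(E)\times\GL_n(E)$ and $G_+=G\times E_n$. For a skew-hermitian space $V$ of dimension $n$, put $\U_V=\U(V)\times\U(V)$ and $\U_{V,+}=\U_V\times L^\vee\times L^\vee$, where $L^\vee$ is a Lagrangian $F$-subspace of $V$. Schwartz functions on $G_+$ and $\U_{V,+}$ have orbital integrals, and tempered representations define spherical characters $I_\Pi$ and $J_\pi$ on them. The definitions are recalled in Sections~\ref{sec:recall} and~\ref{sec:characters}. With the notation of Subsection~\ref{subsec:notation}, put
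\[
\kappa_V=\abs{\tau}_E^{-\frac{n(n-1)}{4}}\,\eta((2\tau)^n\disc V)^n\,
\mu((-1)^{n-1}\tau)^{\frac{n(n+1)}{2}}\,\lambda(\psi)^{\frac{n(n+1)}{2}}.
\]

\begin{theorem}[{\cite[Theorems~7.10 and~7.11]{BLX2}}]\label{thm:main}
For $f\in\cS(G_+)$ and $f^V\in\cS(\U_{V,+})$ the following two conditions are equivalent.
\begin{enumerate}
\item The functions $f$ and $f^V$ match.
\item $J_\pi(f^V)=\kappa_V I_{\BC(\pi)}(f)$ for every irreducible tempered representation $\pi$ of $\U_V$ with a nonzero Fourier--Jacobi model.
\end{enumerate}
\end{theorem}

This is the main local result of \cite{BLX2}, and it is the one we reprove. That paper also reduces the global singular transfer to \cite{CZ}, and treats the split algebra $F\times F$ by a separate direct computation. We neither use nor revisit those two results.

\subsection{How was it proved before?}

The only earlier proof that we know is that of \cite{BLX2}. It repeats for Fourier--Jacobi periods the method of Beuzart-Plessis \cite{BP1,BP2} for Bessel periods, in three stages. The first is a proportionality $J_\pi=\kappa(\pi)I_{\BC(\pi)}$ with an unknown function $\kappa$. It is obtained by globalizing $\pi$ and comparing global trace formulae, and \cite{BLX2} refers to \cite{BP1} for the argument. The second determines $\abs{\kappa(\pi)}$ from two local trace formulae. The third determines $\kappa(\pi)$ from regularized unipotent orbital integrals and the compatibility of transfer with the Fourier transform.

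\subsection{What do we do instead?}

Suppose that $f$ matches $f^V$ for every $V$. We prove two facts.
\begin{itemize}
\item Matching is preserved by central multipliers acting on either factor of $G$ and $\U_V$ (Corollary~\ref{coro:multiplier}).
\item The identity of Theorem~\ref{thm:main} holds after summing over $V$ and integrating over the whole tempered spectrum (Proposition~\ref{prop:integrated}).
\end{itemize}
The identity for each $\pi$ then follows from the Stone--Weierstrass theorem. No unknown function $\kappa$ appears, so the first two stages above disappear.

The first fact is the new point. We freeze the norm of the vector variable. The orbital integrals become Jacquet--Rallis orbital integrals for $\U(n-1)\times\U(n)$, and this takes care of the second factor. The first factor acts on the vector variable through the Weil representation, so it cannot be treated in this way. We show instead that exchanging the two factors preserves matching, by integrating orbital integrals against quadratic characters. The same device gives the second fact, and produces $\kappa_V$ from a ratio of Weil indices, without regularization and without invoking the theorem on Fourier transforms. Existence of transfer and a local trace formula on $\U_V$ enter only in the last subsection, for the converse and for matching with a single $V$.

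\subsection{What is borrowed?}

No statement of \cite{BLX2} is used. Like \cite{BLX2}, we quote the local Langlands correspondence, the Plancherel and formal degree formulae of \cite{BP2}, the uniqueness part of the local GGP conjecture, and the existence of transfer on Lie algebras. We quote two further results. One is the existence of multipliers \cite{Moe,BLZZ}. The other is the spectral description of Jacquet--Rallis matching (Theorem~\ref{thm:JR}), without its constant. It concerns Bessel models, and says nothing about $I_\Pi$ or $J_\pi$. Its proof has a global step, but \cite{BLX2} already depends on that step, because \cite{BP2} proves the formal degree formula together with the Bessel character identity.

Several ideas are also due to others. The integrated identity is modelled on \cite{Zh2,BP2}, where the slice of Lemma~\ref{lem:slice} appears. Proposition~\ref{prop:ltf} and the unfolding in Proposition~\ref{prop:linear} are in \cite[Proposition~7.2, Lemma~6.8]{BLX2}, and we reprove them along the same lines. Multipliers were combined with Jacquet--Rallis transfer in \cite{BLZZ}. Descent along a non-isotropic vector and the Weil representation are used in \cite{BP3,Zh3} to prove the fundamental lemma. Comparing orbital integrals by means of quadratic characters goes back at least to \cite{KP,Jac}.

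\subsection{General notation and conventions}\label{subsec:notation}

\begin{itemize}
\item The Galois conjugation is $x\mapsto\bar x$, and a superscript $-$ denotes purely imaginary elements. Row and column vectors form $E_n$ and $E^n$, and $e_n=(0,\dots,0,1)$. We fix a nonzero $\tau\in E^-$ and put $t=(-1)^n\tau$.

\item We fix a nontrivial character $\psi$ of $F$, and a character $\mu$ of $E^\times$ extending the quadratic character $\eta$ of $E/F$. For a matrix $g$ we write $\mu(g)=\mu(\det g)$, and likewise for $\eta$.

\item A quadratic form $Q$ over $F$ has polar form $(x,y)=Q(x+y)-Q(x)-Q(y)$. We use the self-dual measure and put $\widehat\varphi(y)=\int\varphi(x)\psi(-(x,y))\rd x$. The Weil index $\varepsilon(Q)$ is defined by \cite{Wei}
\begin{equation}\label{eq:weil}
\int\widehat\varphi(x)\psi(Q(x))\rd x=\varepsilon(Q)\int\varphi(x)\psi(-Q(x))\rd x.
\end{equation}
It is multiplicative and is trivial on hyperbolic forms. We put $\lambda(\psi)=\varepsilon(-\Nm_{E/F})$, so that $\varepsilon(-a\Nm_{E/F})=\eta(a)\lambda(\psi)$. This is the root number of $\eta$, normalized as in \cite{BLX2} to be $-\sqrt{-1}$ for $\C/\R$ and $\psi(x)=e^{2\pi\sqrt{-1}x}$.

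\item Put $G_n=\GL_n(E)$. Let $B_n=T_nN_n$ be the upper triangular Borel subgroup and $P_n$ the stabilizer of $e_n$. The products of two copies of these groups are $G,B,T,N,P$. A prime denotes the subgroup of matrices over $F$. The letter $K$ denotes a good maximal compact subgroup of the group at hand.

\item The form $q_V$ of $V$ is linear in the first variable, and $\disc V$ is its Gram determinant. Operators act on $V$ from the right. We attach to $V$ the hermitian form
\[
\langle u,u'\rangle=2(-1)^{n-1}\tau^{-1}q_V(u,u')=-2t^{-1}q_V(u,u').
\]
Sums over $V$ run over the finitely many isometry classes of dimension $n$.

\item The measures on $F$, $E^-$ and $E$ are self-dual for $\psi(xy)$, $\psi(xy)$ and $\psi(\Tr_{E/F}xy)$. They give measures on vectors and on $N_n,N_n'$. We use $\abs{\det g}^{-n}\prod\mathrm{d}g_{ij}$ on $G_n$ and $G_n'$, with the normalized absolute value of the relevant field, and the corresponding right Haar measures on $P_n,P_n'$. The Haar measure on $\U(V)$ comes from the measure on $\fu(V)$ that is self-dual for $\psi(\Trace AA')$.
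\end{itemize}

\part{Operations on matching test functions}

\section{Recollections}\label{sec:recall}

\subsection{Orbital integrals on the general linear groups}

For $\Phi\in\cS(E_n)$, $h\in G_n$ and $(w,v)\in E_n^-\times E^{n,-}$, put
\[
(\rR(h)\Phi)(y)=\mu(h)^{-1}\abs{\det h}_E^{\frac12}\Phi(yh),\qquad
\Phi^\dag(w,v)=\int_{F_n}\Phi(y+w)\psi(tyv)\rd y.
\]
For $g\in G_n'$ and $y\in F_n$ we have
\begin{equation}\label{eq:dag}
(\rR(g)\Phi)^\dag(w,v)=\eta(g)\Phi^\dag(wg,g^{-1}v),\qquad
\Phi(y+w)=\abs{\tau}_E^{\frac n2}\int\Phi^\dag(w,v)\psi(-tyv)\rd v.
\end{equation}
The map $\nu(x)=x\bar x^{-1}$ identifies $G_n/G_n'$ with $S_n=\{\gamma\mid\gamma\bar\gamma=1\}$, which we give the quotient measure. The group $G'_n$ acts on $X=S_n\times E_n^-\times E^{n,-}$ by $(\gamma,w,v)\cdot g=(g^{-1}\gamma g,wg,g^{-1}v)$. We regard $f\in\cS(G_+)$ as a function on $G$ with values in $\cS(E_n)$, and put
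\[
f^\circ(x,w,v)=\int_{G_n}\big(\rR(h)f(h^{-1},h^{-1}x)\big)^\dag(w,v)\rd h,\qquad
\varphi_f(\nu(x),w,v)=\int_{G_n'}f^\circ(xg,w,v)\mu(xg)^{1-n}\rd g.
\]
The transfer factor of $\bx=(\gamma,w,v)$ is
\[
\Omega(\bx)=\Omega(\gamma,w)=\mu((-1)^n\Delta(\gamma,w)),\qquad
\Delta(\gamma,w)=\det(w,w\gamma,\dots,w\gamma^{n-1}).
\]
It satisfies $\Omega(\bx\cdot g)=\eta(g)\Omega(\bx)$. We include it in the orbital integral:
\[
O_f(\bx)=\Omega(\bx)\int_{G_n'}\varphi_f(\bx\cdot g)\eta(g)\rd g.
\]

\subsection{Orbital integrals on the unitary groups}

Fix a polarization $V=L+L^\vee$ for $\Tr_{E/F}q_V$. Let $\omega$ and $\omega^\vee$ be the Weil representations of $\U(V)$ on $\cS(L^\vee)$ attached to $(\psi,\mu)$ and $(\psi^{-1},\mu^{-1})$. They are complex conjugates of each other. On $\phi\in\cS(L^\vee\times L^\vee)$ we let $\omega^\vee$ act in the first variable and $\omega$ in the second. Put
\[
\phi^\ddag(l+l')=\int_{L^\vee}\phi(y+l',y-l')\psi(-2\Tr_{E/F}q_V(y,l))\rd y,\qquad l\in L,\ l'\in L^\vee.
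\]
This is an isomorphism onto $\cS(V)$, unitary up to a positive scalar, and
\begin{equation}\label{eq:ddag}
(\omega^\vee(g)\omega(g)\phi)^\ddag(u)=\phi^\ddag(ug).
\end{equation}
The group $\U(V)$ acts on $Y^V=\U(V)\times V$ by $(\delta,u)\cdot g=(g^{-1}\delta g,ug)$. We give $V$ the self-dual measure of the quadratic form $\langle u,u\rangle$. For $f^V\in\cS(\U_{V,+})$ put
\[
\varphi_{f^V}(\delta,u)=\int_{\U(V)}\big(\omega^\vee(h)f^V(h^{-1},h^{-1}\delta)\big)^\ddag(u)\rd h,\qquad
O_{f^V}(\by)=\int_{\U(V)}\varphi_{f^V}(\by\cdot g)\rd g.
\]

Integration along the fibres of a surjective submersion maps Schwartz functions onto Schwartz functions \cite[Theorem~B.2.4]{AG}. Since $\rR$ and $\omega^\vee$ are smooth of moderate growth, the maps $f\mapsto\varphi_f$ and $f^V\mapsto\varphi_{f^V}$ are continuous surjections onto $\cS(X)$ and $\cS(Y^V)$.

\begin{remark}
In \cite{BLX2} the action on $V$ is written sometimes on the left and sometimes, as in Subsection~7.1 there, on the right. Lemma~\ref{lem:gauss} shows that the right action fits the sign in $\langle\cdot,\cdot\rangle$.
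\end{remark}

\subsection{Matching}

The invariants of $(\gamma,w,v)$ are the characteristic polynomial of $\gamma$ and the numbers $b_i=w\gamma^iv$. Those of $(\delta,u)$ are the characteristic polynomial of $\delta$ and $b_i=\langle u\delta^i,u\rangle$. By the Cayley--Hamilton theorem it suffices to know $b_0,\dots,b_{n-1}$. An element is regular semisimple if $\det(b_{i+j})_{0\le i,j<n}\ne0$. Let $\cA$ be the manifold of invariants of regular semisimple elements of $X$. It parametrizes their orbits, and it is a disjoint union of open subsets $\cA^V$ which parametrize the regular semisimple orbits in $Y^V$ \cite{Liu,Zh1}. These orbits are closed and free.

We view $O_f$ and $O_{f^V}$ as continuous functions on $\cA$, the latter being zero outside $\cA^V$. We say that $f$ and $f^V$ \emph{match} if $O_f=O_{f^V}$ on $\cA^V$. If this holds for all $V$, we call $\{f^V\}$ a \emph{complete transfer} of $f$.

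There is a smooth positive measure on $\cA$ such that, for all bounded measurable functions $\Theta$ of the invariants,
\begin{equation}\label{eq:measure}
\int_X\Theta\,\Omega\,\varphi_f=\int_\cA\Theta\,O_f,\qquad
\int_{Y^V}\Theta\,\varphi_{f^V}=\int_{\cA}\Theta\,O_{f^V}.
\end{equation}
The reason is the same as in \cite[\S5.1]{BP2}. Over an algebraic closure of $F$, both $X$ and $Y^V$ become the $\GL_n$-variety of triples (invertible matrix, row, column), with the same invariants. A self-dual measure is the absolute value of a volume form taking the values $\pm1$ on orthonormal bases over the algebraic closure. So the measures on the two spaces come from the same volume form up to sign, and so do those on the two groups. The quotient measures therefore agree.

\subsection{Infinitesimal variant}

Put $\fs_n=M_n(E)^-$, $\fx=\fs_n\times E_n^-\times E^{n,-}$ and $\fy^V=\fu(V)\times V$. We equip these spaces with the invariant quadratic forms
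\[
Q(A,w,v)=\tfrac12\Trace A^2+wv,\qquad Q_V(A,u)=\tfrac12\Trace A^2+\langle u,u\rangle.
\]
The actions, the invariants, $\Omega$, the orbital integrals and matching are defined by the same formulae as before. The analogue of \eqref{eq:measure} holds for the same reason.

A \emph{cutoff} is a smooth compactly supported function $\chi$ of the characteristic polynomial. It \emph{avoids} a finite set if no polynomial in its support has a root in that set. For $\zeta\in E$ of norm one put $\fc_\zeta(A)=\zeta(1+A/2)(1-A/2)^{-1}$. Row operations give
\[
\Delta(\fc_\zeta(A),w)=\zeta^{\frac{n(n-1)}2}\det(1-A/2)^{1-n}\Delta(A,w).
\]
Over the support of a cutoff avoiding $\pm2$, the map $\fc_\zeta$ and its inverse are polynomials in the matrix, with coefficients that are smooth functions of its characteristic polynomial. So $\fc_\zeta$ carries Schwartz functions with such support from the Lie algebras to the groups and back. It preserves matching if on the linear side we transport $\Omega\varphi$ rather than $\varphi$.

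Fix a cutoff $\chi$ avoiding $\pm2$ and equal to $1$ on nilpotent matrices, and put
\[
f_\natural(A,w,v)=\chi(A)\mu(1-A/2)^{1-n}\varphi_f(\fc_1(A),w,v),\qquad
f^V_\natural(A,u)=\chi(A)\varphi_{f^V}(\fc_1(A),u).
\]
These are Schwartz functions, and they match if $f$ and $f^V$ do.

\begin{lemma}\label{lem:dense}
The functions that have a complete transfer are dense in $\cS(G_+)$. If $F$ is non-Archimedean, every function has one.
\end{lemma}

\begin{proof}
The same statement for $\cS(\fx)$ is the transfer theorem of Zhang \cite{Zh1} and Xue \cite{Xue1}. Compactly supported functions are dense in $\cS(X)$, and a partition of unity writes each of them as a finite sum of functions supported in the image of a single $\fc_\zeta$. Such a function comes from some $\varphi\in C_c^\infty(\fx)$ with $\chi'\varphi=\varphi$ for a cutoff $\chi'$ avoiding $\pm2$. If the $\varphi_k$ are transferable and tend to $\varphi$, the same is true of the $\chi'\varphi_k$, and we carry these back to $X$. This proves the statement for $\cS(X)$. We conclude by the surjectivity of $f\mapsto\varphi_f$ and $f^V\mapsto\varphi_{f^V}$ and the open mapping theorem.
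\end{proof}

\section{Multipliers and matching}

\subsection{Multipliers}

Let $\Temp(G_n)$ be the tempered dual of $G_n$, and let $\BC$ denote base change \cite{Mok,KMSW}. A \emph{multiplier} is a bounded continuous function $z$ on $\Temp(G_n)$ for which there are continuous operators on $\cS(G_n)$ and on every $\cS(\U(V))$, also written $z$, such that
\[
\Pi(z\varphi)=z(\Pi)\Pi(\varphi),\qquad \pi(z\varphi^V)=z(\BC(\pi))\pi(\varphi^V)
\]
for all irreducible tempered $\Pi$ and $\pi$. By the Plancherel theorem these operators are unique and commute with left and right translations. Multipliers form a unital algebra. It is stable under complex conjugation: $\bar z$ acts by $\varphi\mapsto(z\varphi^*)^*$, where $\varphi^*(g)=\overline{\varphi(g^{-1})}$.

\begin{lemma}\label{lem:separate}
Multipliers separate the points of $\Temp(G_n)$.
\end{lemma}

\begin{proof}
Let $F$ be non-Archimedean. We use M\oe glin's theorem on the extended cuspidal support (\cite{Moe,MR}; see also \cite{AMS}). It says that if a tempered $\pi$ has cuspidal support $(\rho_1,\dots,\rho_r;\pi_0)$, then the cuspidal support of $\BC(\pi)$ consists of the $\rho_i$, their conjugate duals, and the cuspidal support of $\BC(\pi_0)$. So base change is induced by a morphism of Bernstein varieties. Hence every element of the Bernstein center of $G_n$ supported on finitely many components is a multiplier. These elements suffice, because a tempered representation of $G_n$ is generic and is thus determined by its cuspidal support.

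Let $F=\R$. We use \cite[Theorem~1.4]{BLZZ} in the following form. For a real reductive group, let $\theta$ be the finite set of involutions of $\fh^*$ that are induced by complex conjugation up to the Weyl group. Let $z$ be a Weyl invariant entire function on $\fh_\C^*$. Assume that it decreases rapidly within any bounded distance of each real subspace $\{\bar\alpha=-\vartheta\alpha\}$, $\vartheta\in\theta\cup\{1\}$. Then there is an operator on the Schwartz algebra that acts on each irreducible representation by the value of $z$ at its infinitesimal character. It is continuous by the closed graph theorem.

Infinitesimal characters of $G_n$ are pairs $(\alpha,\alpha')\in\C^n\times\C^n$, and base change is $\alpha\mapsto(\alpha,-\alpha)$. Let $s_j$ be the elementary symmetric polynomials, and put
\[
p_0(\alpha,\alpha')=\sum_{j=1}^n\sum_{\pm}\big(s_j(\alpha)\pm s_j(\alpha')\big)^{4n!/j}.
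\]
On each of the real subspaces above, for $G_n$ or for $\U(V)$, every $s_j(\alpha)\pm s_j(\alpha')$ is real or purely imaginary. So the homogeneous polynomial $p_0$ is positive there away from $0$. It follows that $pe^{-p_0}$ is a multiplier for every invariant polynomial $p$. These functions separate infinitesimal characters. A tempered representation of $\GL_n(\C)$ is induced from the unitary characters $y\mapsto y^{\alpha_j}\bar y^{-\bar\alpha_j}$, so it is determined by its infinitesimal character.
\end{proof}

We write $z^{(1)}$ and $z^{(2)}$ for the action of $z$ on $\cS(G_+)$ or $\cS(\U_{V,+})$ in the first and the second group variable.

\subsection{The second factor}

Let $u_0\in V$ have norm $a=\langle u_0,u_0\rangle\ne0$, and let $\U_0\subset\U(V)$ be its stabilizer. Put $w_0=\tau e_n$ and $v_0=\tau^{-1}a\,{}^{\mathsf t}e_n$. The stabilizer of $(w_0,v_0)$ is $G'_{n-1}$. For $\varphi\in\cS(G_n)$ and $\varphi^V\in\cS(\U(V))$, consider the condition that
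\begin{equation}\label{eq:JR}
\mu(x)^{1-n}\Omega(\nu(x),w_0)\int_{G'_{n-1}}\int_{G'_n}\varphi(g_0^{-1}xg)\eta(g_0)^n\eta(g)^{n+1}\rd g\rd g_0
=\int_{\U_0}\varphi^V(g_0^{-1}\delta g_0)\rd g_0
\end{equation}
whenever $(\nu(x),w_0,v_0)$ and $(\delta,u_0)$ are regular semisimple with the same invariants. Rescale the hermitian form by $a^{-1}$. Then, up to a constant in the transfer factor, \eqref{eq:JR} is the definition of Jacquet--Rallis matching for test functions on $G_{n-1}\times G_n$ and $\U_0\times\U(V)$ whose integrals over the left diagonal action of the smaller group are $\varphi$ and $\varphi^V$.

\begin{theorem}[{\cite[Theorem~4]{BP2}, \cite[Lemma~4.9]{BLZZ}; for $p$-adic $F$ also \cite[\S4]{BP1}}]\label{thm:JR}
There is a constant $c\ne0$ with the following property. Test functions on $G_{n-1}\times G_n$ and $\U_0\times\U(V)$ match in the sense of Jacquet and Rallis if and only if their Bessel spherical characters satisfy $I^{\mathrm B}_{\BC(\sigma)}=cJ^{\mathrm B}_\sigma$ for all $\U_0$-distinguished irreducible tempered representations $\sigma$ of $\U_0\times\U(V)$.
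\end{theorem}

All we need to know about $I^{\mathrm B}$ and $J^{\mathrm B}$ is that each is a linear function of the operator by which the test function acts in the representation. A multiplier on the larger group therefore multiplies both sides by the same number. Integration over the smaller group is surjective and commutes with the multiplier. Hence \emph{if $(\varphi,\varphi^V)$ satisfies \eqref{eq:JR}, then so does $(z\varphi,z\varphi^V)$}. For $n=1$ this is Fourier inversion on $\U(V)=E^\times/F^\times$.

\begin{prop}\label{prop:second}
If $f$ and $f^V$ match, then so do $z^{(2)}f$ and $z^{(2)}f^V$.
\end{prop}

\begin{proof}
By continuity it is enough to treat the points of $\cA^V$ with $b_0=a\ne0$. Fix $a$ and $u_0$. These points have representatives $(\gamma,w_0,v_0)$ and $(\delta,u_0)$. The orbits of $(w_0,v_0)$ and $u_0$ are the closed quadrics $wv=a$ and $\langle u,u\rangle=a$. So there are $\Theta\in\cS(G_n\times G_n')$ and $\Theta^V\in\cS(\U(V)\times\U(V))$ with
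\[
\int_{G'_{n-1}}\Theta(x,g_0g)\rd g_0=f^\circ(x,w_0g,g^{-1}v_0),\qquad
\int_{\U_0}\Theta^V(\delta,g_0g)\rd g_0=\varphi_{f^V}(\delta,u_0g).
\]
Define Schwartz functions
\[
\varphi(x)=\int_{G_n'}\Theta(g^{-1}x,g)\eta(g)^n\rd g,\qquad
\varphi^V(\delta)=\int_{\U(V)}\Theta^V(g^{-1}\delta g,g)\rd g.
\]
Insert them in \eqref{eq:JR} and replace their integration variable $g$ by $g_0^{-1}g$. The two sides become $O_f(\nu(x),w_0,v_0)$ and $O_{f^V}(\delta,u_0)$. Thus \eqref{eq:JR} says exactly that $O_f=O_{f^V}$ on the locus $b_0=a$ of $\cA^V$.

Since $z$ is continuous and commutes with translations, $z^{(2)}$ acts on $f^\circ$ and $\varphi_{f^V}$ as $z$ in the first variable. For $z^{(2)}f$ and $z^{(2)}f^V$ we may therefore use $z\Theta$ and $z\Theta^V$, with $z$ again acting in the first variable. These produce $z\varphi$ and $z\varphi^V$, which satisfy \eqref{eq:JR}.
\end{proof}

\subsection{Exchanging the factors}

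We begin with two parallel formulae. For an operator $D$ with $D+t$ invertible, put $j(D)=\mu(D+t)^{-1}\abs{\det(D+t)}_E^{1/2}$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item If $D\in M_n(F)$ and $\Theta$ is a bounded measurable function on $E_n^-$, then
\[
\int_{F_n}(\rR(D+t)\Phi)(y)\,\Theta(ty)\rd y=j(D)\iint\Phi^\dag(w,v)\psi(-wDv)\Theta(w)\rd v\rd w.
\]
\item There is a constant $c_V\ne0$ such that, if $D$ is a self-adjoint operator on $V$, then
\[
\big(\omega^\vee((D+t)(D-t)^{-1})\phi\big)^\ddag(0)=c_V\,j(D)\int_V\phi^\ddag(u)\psi(-\langle uD,u\rangle)\rd u.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the inversion formula in \eqref{eq:dag} to $\Phi(yD+ty)$ and put $w=ty$.

For (2) we use the definition of the Weil representation by doubling \cite{Kud}, \cite[\S1]{HKS}. Write the elements of the doubled space $(V,q_V)\oplus(V,-q_V)$ as $(u+y,-u+y)$, and write operators as matrices acting on the row $(u,y)$. The map $\ddag$ identifies $\cS(L^\vee\times L^\vee)$ with the Schr\"odinger model for the doubled space on functions of $u$, and $\omega^\vee(\delta)$ becomes the action of $(\delta,1)$. Put $C=t^{-1}D$ and $\delta=(C+1)(C-1)^{-1}$. Then
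\[
(\delta,1)=\frac12\begin{pmatrix}\delta+1&\delta-1\\ \delta-1&\delta+1\end{pmatrix}
=\begin{pmatrix}1+C&C(1-C)^{-1}\\0&(1-C)^{-1}\end{pmatrix}
\begin{pmatrix}0&-1\\-1&0\end{pmatrix}\begin{pmatrix}1&C\\0&1\end{pmatrix}.
\]
The third factor multiplies a function by $\psi(\Tr_{E/F}q_V(uC,u))=\psi(-\langle uD,u\rangle)$. The second is a fixed nonzero multiple of a Fourier transform. The first multiplies the value at $0$ by $\mu(1+C)^{-1}\abs{\det(1+C)}_E^{1/2}$, which is a fixed multiple of $j(D)$.
\end{proof}

For $g=(g_1,g_2)$ in $G$ or $\U_V$, put $\tilde g=(g_2,g_1)$. Put $\tilde f(g)=f(\tilde g)$, $\tilde f^V(g)=f^V(\tilde g)$ and $\epsilon=\eta(-1)^{n(n-1)/2}$.

\begin{prop}\label{prop:swap}
If $\{f^V\}$ is a complete transfer of $f$, then $\{\epsilon\tilde f^V\}$ is a complete transfer of $\tilde f$.
\end{prop}

\begin{proof}
We first rewrite the matching condition. For a rational function $k\in E(s)$ put $k^*(s)=\bar k(s^{-1})$. Then $k^*(\gamma)=\overline{k(\gamma)}$ for $\gamma\in S_n$, and $k^*(\delta)$ is the adjoint of $k(\delta)$ for $\delta\in\U(V)$. Assume $k\ne k^*$, and put
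\[
r=\frac{k}{k^*},\qquad d=t\,\frac{k+k^*}{k-k^*},\qquad p=\frac{2t}{k-k^*}.
\]
Then $d^*=d$, $p^*=p$, $d+t=pk$ and $r=(d+t)/(d-t)$. For $g\in G$ put $x=g_1^{-1}g_2$, $\gamma=\nu(x)$ and $\Omega(g,w)=\mu(x)^{1-n}\Omega(\gamma,w)$. For $g\in\U_V$ put $\delta=g_1^{-1}g_2$. For almost all $g$ we may define
\[
\Lambda_k(g,\Phi)=\int_{F_n}\big(\rR(k(\gamma)g_1^{-1})\Phi\big)(y)\,\Omega(g,ty)\rd y,\qquad
\Lambda^V_k(g,\phi)=\big(\omega^\vee(r(\delta)g_1^{-1})\phi\big)^\ddag(0).
\]
The matrix $p(\gamma)$ lies in $G_n'$ and commutes with $\gamma$, so $\Omega(g,wp(\gamma))=\eta(p(\gamma))\Omega(g,w)$. A change of the variable $y$ gives $\Lambda_k=\Lambda_{pk}=\Lambda_{d+t}$.

Let $\chi$ be a cutoff avoiding the zeros and poles of $k$, $k^*$ and $p$. The functions $j(d(\gamma))$ and $wd(\gamma)v$ depend only on the invariants, and correspond to $j(d(\delta))$ and $\langle ud(\delta),u\rangle$. We call them $j_d$ and $b_d$. Lemma~\ref{lem:gauss} and \eqref{eq:measure} give, for arbitrary $f$ and $\{f^V\}$,
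\begin{multline}\label{eq:test}
\int_G\chi(\gamma)\Lambda_k(g,f(g))\rd g-\sum_Vc_V^{-1}\int_{\U_V}\chi(\delta)\Lambda_k^V(g,f^V(g))\rd g\\
=\int_\cA\chi\,j_d\,\psi(-b_d)\Big(O_f-\sum_VO_{f^V}\Big).
\end{multline}
The integrals converge absolutely because $\chi j_d$ is bounded.

Put $\tilde k(s)=k(s^{-1})/(1+s)$, so that $\tilde k/\tilde k^*=r(s^{-1})s^{-1}$. We claim that
\begin{equation}\label{eq:symmetry}
\Lambda_k(\tilde g,\Phi)=\epsilon\Lambda_{\tilde k}(g,\Phi),\qquad
\Lambda^V_k(\tilde g,\phi)=\Lambda^V_{\tilde k}(g,\phi).
\end{equation}
The second identity is $r(\delta^{-1})g_2^{-1}=r(\delta^{-1})\delta^{-1}g_1^{-1}$. For the first we may assume that $1+\gamma$ is invertible. As $\nu(1+\gamma)=\gamma$, we have $x=(1+\gamma)h$ with $h\in G_n'$. The element of $S_n$ attached to $\tilde g$ is $\tilde\gamma=\nu(x^{-1})=h^{-1}\gamma^{-1}h$. Hence
\[
k(\tilde\gamma)g_2^{-1}=h^{-1}\tilde k(\gamma)g_1^{-1},\qquad
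\Delta(\tilde\gamma,wh)=(-1)^{\frac{n(n-1)}2}\det h\,(\det\gamma)^{1-n}\Delta(\gamma,w).
\]
Since $\mu(\gamma)=\mu(x)^2$, the last formula gives $\Omega(\tilde g,wh)=\epsilon\eta(h)\Omega(g,w)$. The substitution $y\mapsto yh$ now proves \eqref{eq:symmetry}.

Let $\cP$ be the $F$-vector space of Laurent polynomials $d=d^*$ that involve only the $s^i$ with $\abs i<n$. For $d\in\cP$ take $k=d+t$. The function attached to $k$ above is $d$ itself, and $\tilde k\ne\tilde k^*$ because $r(1)\neq1$. Put $\tilde\chi(\gamma)=\chi(\gamma^{-1})$. By \eqref{eq:symmetry}, the left side of \eqref{eq:test} for $(\tilde f,\epsilon\tilde f^V,k,\chi)$ is $\epsilon$ times the left side for $(f,f^V,\tilde k,\tilde\chi)$, and the latter vanishes by hypothesis. Therefore
\[
\int_\cA\chi\,j_d\,\psi(-b_d)\,\mathcal D=0,\qquad \mathcal D=O_{\tilde f}-\epsilon\sum_VO_{\tilde f^V}\in L^1(\cA),
\]
for every $\chi$ avoiding a certain finite set that depends on $d$. The excluded characteristic polynomials cut out a null set in $\cA$, and $j_d$ is a smooth nonvanishing function of the remaining ones. By dominated convergence, $\int_\cA\chi\,\psi(-b_d)\mathcal D=0$ for all cutoffs $\chi$ and all $d\in\cP$. A point of $\cA$ is determined by its characteristic polynomial and by the linear form $d\mapsto b_d$ on $\cP$. Since a finite measure on the dual of $\cP$ is determined by its Fourier transform, we get $\mathcal D=0$ almost everywhere. By continuity $\mathcal D=0$.
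\end{proof}

\begin{coro}\label{coro:multiplier}
Let $z_1,z_2$ be multipliers. If $\{f^V\}$ is a complete transfer of $f$, then $\{z_1^{(1)}z_2^{(2)}f^V\}$ is a complete transfer of $z_1^{(1)}z_2^{(2)}f$.
\end{coro}

\begin{proof}
The exchange of the factors conjugates $z^{(2)}$ into $z^{(1)}$. Apply Propositions~\ref{prop:second} and~\ref{prop:swap}.
\end{proof}

\part{The spectral comparison}

\section{Local spherical characters}\label{sec:characters}

\subsection{Preliminaries on the tempered spectra}

Let $\cX_V$ be the space of representations of $\U_V$ that are unitarily induced from discrete series of Levi subgroups, and let $\mathrm d\sigma$ be the Plancherel measure on it. Each $\sigma\in\cX_V$ is multiplicity free and its constituents have the same base change. Each irreducible tempered representation occurs in exactly one $\sigma$. Let $\cX$ be the space of tempered $L$-parameters of $\U(n)\times\U(n)$. Base change injects it continuously into $\Temp(G)$, and we write its points as $\Pi$. Let $\mathrm d\Pi$ be the measure on $\cX$ that has density $\abs{\gamma^*(0,\cdot,\Ad,\psi)}/\abs{S_{\cdot}}$ in the notation of \cite{BP2}. It has full support.

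We use the spaces $\cC^w$ of tempered functions, and the Schwartz functions on tempered spectra, of \cite[\S\S2.4, 2.9]{BP2}. Such Schwartz functions are continuous, and their $L^1$ and $L^2$ norms for the measures above are continuous seminorms. We quote the following four results.

\begin{enumerate}
\item[(S1)] \emph{The Plancherel formula} \cite[\S2.13]{BP2}. For $f_0\in\cS(\U_V)$, the map $\sigma\mapsto\Trace(\sigma(\cdot)\sigma(f_0))$ is a Schwartz function with values in $\cC^w(\U_V)$. It depends continuously on $f_0$, and its integral is $g\mapsto f_0(g^{-1})$.

\item[(S2)] \emph{The formal degree formula} \cite[\S2.10 and Theorem~3]{BP2}. The map $\BC\colon\cX_V\to\cX$ has finite fibres. It maps each connected component homeomorphically onto a connected component, and carries $\mathrm d\sigma$ to $\mathrm d\Pi$ there.

\item[(S3)] \emph{The Plancherel formula for $G'\bs G$, in Whittaker form} \cite[\S\S2.14--2.15, Corollary~3.5.1, Theorem~4.2.2 and its proof]{BP2}, applied to both factors of $G$. Put $\xi(u)=\psi(\Tr_{E/F}(t\sum u_{i,i+1}))$ for $u\in N_n$. Put $\psi_N=\xi\boxtimes\bar\xi$ and $\eta_{G'}(g)=\eta(g_1g_2)^{n+1}$. For $f_0\in\cS(G)$ and $\Pi\in\Temp(G)$ define
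\[
W_{f_0}(h,g)=\int_Nf_0(h^{-1}ug)\psi_N(u)\rd u,\qquad
B_{f_0,\Pi}=\sum_W\Big(\int_{N'\bs P'}\overline{W(p)}\eta_{G'}(p)\rd p\Big)\Pi(f_0)W,
\]
where $W$ runs over a basis of the $\psi_N$-Whittaker model of $\Pi$ that is orthonormal in $L^2(N\bs P)$. Then $\Pi\mapsto B_{f_0,\Pi}$ is a Schwartz function with values in $\cC^w(N\bs G,\psi_N)$. It depends continuously on $f_0$, and
\[
\int_\cX B_{f_0,\Pi}(h)\rd\Pi=\abs{\tau}_E^{\frac{n(n-1)}2}\int_{N'\bs G'}W_{f_0}(h,g)\eta_{G'}(g)\rd g.
\]

\item[(S4)] \emph{Uniqueness of Fourier--Jacobi models} \cite{Sun,SZ,GI,Xue2}. Put $m(\pi)=\dim\Hom_{\U(V)}(\pi\hotimes\omega^\vee,\C)$, with $\U(V)$ embedded diagonally. For $\Pi\in\cX$, the sum of $m(\pi)$ over all $V$ and all irreducible tempered $\pi$ with $\BC(\pi)=\Pi$ is at most one.
\end{enumerate}

\subsection{Spherical characters: unitary groups}

Let $\Xi$ be the Harish-Chandra function of $\U(V)$. We use a $K$-invariant norm on $V$ and a bi-$K$-invariant norm on $\U(V)$. For large $M$ and some $e>0$,
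\begin{equation}\label{eq:decay}
\int_V(1+\aabs{uh})^{-M}(1+\aabs u)^{-M}\rd u\ll\aabs h^{-e}.
\end{equation}
Indeed, by the Cartan decomposition we may take $h$ in a split torus. We then use the first factor to integrate over the coordinates that $h$ expands, and the second for the remaining ones.

Write $(\phi_1,\phi_2)=\int_{L^\vee}\phi_1\phi_2=(\phi_1\otimes\phi_2)^\ddag(0)$. By \eqref{eq:ddag}, $\abs{(\omega^\vee(h)\phi_1,\phi_2)}^2$ is a matrix coefficient of two Schwartz functions in $L^2(V)$. So \eqref{eq:decay} gives $(\omega^\vee(h)\phi_1,\phi_2)\ll\aabs h^{-e/2}$, continuously in $\phi_1,\phi_2$. Moreover $\Xi(h)^2\aabs h^{-e'}$ is integrable for every $e'>0$. We may therefore define, for a tempered representation $\sigma$ of $\U_V$ of finite length,
\[
J_\sigma(f_0\otimes\phi_1\otimes\phi_2)=\int_{\U(V)}\Trace(\sigma(h)\sigma(f_0))\,(\omega^\vee(h)\phi_1,\phi_2)\rd h.
\]
By (S1) this extends to a continuous map from $\cS(\U_{V,+})$ to the Schwartz functions on $\cX_V$, and
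\begin{equation}\label{eq:unitary}
\int_{\cX_V}J_\sigma(f^V)\rd\sigma=\varphi_{f^V}(1,0)=f^V_\natural(0).
\end{equation}

Put $\mathcal V=\sigma\hotimes\omega^\vee$. The hermitian form $H(a,b)=\int_{\U(V)}\langle ha,b\rangle\rd h$ on $\mathcal V$ is continuous and is invariant in each variable separately. The number $J_\sigma(f_0\otimes\phi_1\otimes\phi_2)$ is its value on $\sigma(f_0)\otimes\phi_1\otimes\phi_2\in\mathcal V\hotimes\overline{\mathcal V}$. In particular $J_\sigma=0$ if $m(\sigma)=0$. For $\sigma\in\cX_V$ the form $H$ has rank at most one by (S4).

\begin{prop}\label{prop:ltf}
There is a constant $C_V>0$ such that, for all $f^V\in\cS(\U_{V,+})$,
\[
\int_{\cA^V}\abs{O_{f^V}}^2=C_V\int_{\cX_V}\abs{J_\sigma(f^V)}^2\rd\sigma.
\]
\end{prop}

\begin{proof}
We use the bound of \cite{CHH}, in the form given in \cite[\S2.2]{BP0}. It bounds a matrix coefficient of a tempered unitary representation by the Harish-Chandra function times Sobolev norms of the two vectors, uniformly in the representation. (In the $p$-adic case one uses the Hilbert norms, with a constant depending on the level.) Applied to $L^2(\U(V))$, it gives $\int\aabs{h^{-1}\delta h}^{-M}\aabs\delta^{-M}\rd\delta\ll\Xi(h)^2$. Together with \eqref{eq:decay}, this shows that
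\[
\int_{\cA^V}O_{f_1^V}\overline{O_{f_2^V}}=\int_{\U(V)}\int_{Y^V}\varphi_{f_1^V}(\by\cdot h_2)\overline{\varphi_{f_2^V}(\by)}\rd\by\rd h_2
\]
converges absolutely and is continuous in $(f_1^V,f_2^V)$. It is thus enough to prove the polarized identity for $f_1^V=f_1\otimes\phi_1\otimes\phi_2$ and $f_2^V=f_2\otimes\phi_3\otimes\phi_4$.

Insert the definition of $\varphi_{f_i^V}$ and integrate over $V$, using \eqref{eq:ddag} and the unitarity of $\ddag$. We obtain a positive constant $C_V$ times
\[
\iint_{\U(V)^2}\Big(\int_{\U_V}f_1(h_1^{-1}gh_2)\overline{f_2(g)}\rd g\Big)
\langle\omega^\vee(h_1)\phi_1,\phi_3\rangle\langle\omega(h_2)\phi_2,\phi_4\rangle\rd h_1\rd h_2.
\]
The inner integral equals $\int_{\cX_V}\langle\sigma(h_1)\sigma(f_1)\sigma(h_2)^{-1},\sigma(f_2)\rangle_{\mathrm{HS}}\rd\sigma$. The same bound, applied to $\sigma\boxtimes\bar\sigma$, dominates this integrand by $\Xi(h_1)^2\Xi(h_2)^2$ times a product of two square integrable functions of $\sigma$. So we may integrate over $h_1$ and $h_2$ first. This defines the continuous hermitian form on $\mathcal V\hotimes\overline{\mathcal V}$ that sends $(a\otimes\bar b,a'\otimes\bar b')$ to $H(a,a')\overline{H(b,b')}$. As $H$ has rank at most one, this number equals $H(a,b)\overline{H(a',b')}$. Hence the integral over $h_1,h_2$ is $J_\sigma(f_1^V)\overline{J_\sigma(f_2^V)}$.
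\end{proof}

\subsection{A slice in the Lie algebra}

Write $\fx=\fn^-\oplus\ft\oplus\fn$. Here $\fn^-$ consists of the $(A,w,0)$ with $A$ strictly lower triangular, $\ft$ of the $(A,0,0)$ with $A$ diagonal, and $\fn$ of the $(A,0,v)$ with $A$ strictly upper triangular. The subspaces $\fn^-$ and $\fn$ are isotropic, dual to each other, and orthogonal to $\ft$. Let $A_-$ be the matrix with ones just below the diagonal and zeros elsewhere. Put
\[
\xi_-=(tA_-,te_n,0),\qquad \Sigma=\xi_-+\ft+\fn,\qquad
c_0=\abs\tau_E^{\frac{n(n+1)}4}\mu(-t)^{\frac{n(n+1)}2}.
\]

\begin{lemma}\label{lem:slice}
For $\varphi\in L^1(\fx)$ we have
\[
\int_\fx\Omega\varphi=c_0\int_{N_n'\bs G_n'}\int_\Sigma\varphi(\by\cdot g)\rd\by\ \eta(g)\rd g.
\]
\end{lemma}

\begin{proof}
For $\bx=(A,w,v)$, let $M(\bx)\in M_n(F)$ have $t^{-i-1}wA^i$ as its row number $n-i$. Then $M(\bx\cdot g)=M(\bx)g$ and $\Sigma=M^{-1}(N_n')$. So the action identifies $\Sigma\times^{N_n'}G_n'$ with the set $\det M\ne0$, whose complement is null. On this set $\Omega(\bx)=\mu(-t)^{n(n+1)/2}\eta(M(\bx))$.

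The Jacobian at $\by=(A,te_n,v)\in\Sigma$ is that of the map $Z\mapsto([A,Z],te_nZ)$ from lower triangular matrices over $F$ to $\fx/(\ft+\fn)$. Give degree $j$ to the $j$-th subdiagonal of the source. In the target, give degree $j$ to the $(j+1)$-th subdiagonal and to the coordinate $w_{n-j}$. The map is then block triangular, with diagonal blocks
\[
(z_1,\dots,z_{n-j})\mapsto t(z_1-z_2,\dots,z_{n-j-1}-z_{n-j},z_{n-j}).
\]
Multiplication by $t$ from $F$ to $E^-$ scales the measure by $\abs\tau_E^{1/2}$. So the Jacobian is $\abs\tau_E^{n(n+1)/4}$.
\end{proof}

\subsection{Spherical characters: general linear groups}

Every $W\in\cC^w(N\bs G,\psi_N)$ satisfies, for some $m$ and all $M$,
\begin{equation}\label{eq:gauge}
\abs{W(ak)}\ll\delta_B(a)^{\frac12}\log(2+\aabs a)^m\prod_{\alpha\text{ simple}}(1+\abs{a^\alpha}_E)^{-M},\qquad a\in T,\ k\in K,
\end{equation}
continuously in $W$ \cite[Lemma~2.4.3]{BP2}. For a function with this bound, the integral
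\[
Z(W,\Phi)=\int_{N_n\bs G_n}W(h,h)\,(\rR(h)\Phi)(e_n)\rd h
\]
converges absolutely. Indeed, in Iwasawa coordinates the modulus characters cancel. The integrand decreases rapidly when some $\abs{a_i/a_{i+1}}_E$ or $\abs{a_n}_E$ is large, and the factor $\abs{\det a}_E^{1/2}$ is a product of positive powers of these quantities. The spherical character is
\[
I_\Pi(f_0\otimes\Phi)=Z(B_{f_0,\Pi},\Phi).
\]
By (S3) it extends to a continuous map from $\cS(G_+)$ to the Schwartz functions on $\Temp(G)$.

\begin{prop}\label{prop:linear}
For $f\in\cS(G_+)$ we have
\[
\int_\cX I_\Pi(f)\rd\Pi=\abs\tau_E^{\frac{n(n-1)}4}\mu(-t)^{-\frac{n(n+1)}2}\int_\fx\Omega\,\widehat{f_\natural}.
\]
\end{prop}

\begin{proof}
Both sides are continuous, so we may take $f=f_0\otimes\Phi$. By (S3) the left side is $\abs\tau_E^{n(n-1)/2}$ times
\begin{equation}\label{eq:whittaker}
\int_{N_n\bs G_n}\int_{N'\bs G'}W_{f_0}((h,h),g)\,\eta_{G'}(g)\,(\rR(h)\Phi)(e_n)\rd g\rd h.
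\end{equation}
We check that this converges absolutely. For $a,a'\in T$ and $k,k'\in K$,
\[
W_{f_0}(ak,a'k')=\delta_B(a)\int_Nf_0(k^{-1}ua^{-1}a'k')\psi_N(aua^{-1})\rd u
\ll\delta_B(a)\aabs{a^{-1}a'}^{-M}\prod_\alpha(1+\abs{a^\alpha}_E)^{-M},
\]
because the integral is a partial Fourier transform of a Schwartz function on $N\times T$. Integrate over $a'\in T'$ against $\delta_{B'}^{-1}=\delta_B^{-1/2}$. As $T/T'$ is compact, we find that $\int_{N'\bs G'}\abs{W_{f_0}(\cdot,g)}\rd g$ satisfies \eqref{eq:gauge}.

We may thus integrate over $g_1\in N_n'\bs G_n'$ last. Insert the definition of $W_{f_0}$, replace $u_2$ by $u_1u_2$, absorb $u_1$ into $h$, and replace $h$ by $g_1h$. For fixed $g_1$ we get
\[
\int_{N_n/N_n'}\int_{G_n'}\int_{G_n}f_0(h^{-1},h^{-1}g_1^{-1}ug_2)\,(\rR(g_1h)\Phi)(e_n)\,\eta(g_1g_2)^{n+1}\,\overline{\xi(u)}\rd h\rd g_2\rd u.
\]
This converges absolutely because $N_nG_n'$ is closed in $G_n$. By the two formulae in \eqref{eq:dag} and the definition of $\varphi_f$, it equals
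\[
\abs\tau_E^{\frac n2}\eta(g_1)\int_{N_n/N_n'}\int_{E^{n,-}}\varphi_f((\nu(u),0,v)\cdot g_1)\,\overline{\xi(u)}\,\psi(-te_nv)\rd v\rd u.
\]
Write $\nu(u)=\fc_1(A)$. Then $A_{ij}=u_{ij}-\bar u_{ij}$ up to terms involving only entries closer to the diagonal. So $(u,v)\mapsto\by=(A,0,v)$ is a measure preserving bijection onto $\fn$, and the character in the integrand is $\psi(-(\xi_-,\by))$. By Fourier inversion the double integral is
\[
\int_\fn f_\natural(\by\cdot g_1)\psi(-(\xi_-,\by))\rd\by=\int_\Sigma\widehat{f_\natural}(\by\cdot g_1)\rd\by.
\]
Lemma~\ref{lem:slice} now shows that \eqref{eq:whittaker} equals $\abs\tau_E^{n/2}c_0^{-1}\int_\fx\Omega\widehat{f_\natural}$, as required.
\end{proof}

\section{Character identities}

\subsection{The integrated identity}

The transfer factor does not affect Weil's formula \eqref{eq:weil}.

\begin{lemma}\label{lem:weil}
For $\varphi\in\cS(\fx)$ we have $\int_\fx\Omega\,\widehat\varphi\,\psi(Q)=\varepsilon(Q)\int_\fx\Omega\,\varphi\,\psi(-Q)$.
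\end{lemma}

\begin{proof}
The group $G_n'$ preserves $Q$. By Lemma~\ref{lem:slice} it is therefore enough to show that $\int_\Sigma\widehat\varphi\,\psi(Q)=\varepsilon(Q)\int_\Sigma\varphi\,\psi(-Q)$. For $a\in\ft$ and $b\in\fn$ we have $Q(\xi_-+a+b)=Q(a)+(\xi_-,b)$. By Fourier inversion, the function $a\mapsto\int_\fn\widehat\varphi(\xi_-+a+b)\psi((\xi_-,b))\rd b$ is the Fourier transform on $\ft$ of $a\mapsto\int_\fn\varphi(\xi_-+a+b)\psi(-(\xi_-,b))\rd b$. Apply \eqref{eq:weil} on $\ft$, and note that $\varepsilon(Q)=\varepsilon(Q|_\ft)$.
\end{proof}

\begin{prop}\label{prop:integrated}
If $\{f^V\}$ is a complete transfer of $f$, then
\[
\int_\cX I_\Pi(f)\rd\Pi=\sum_V\kappa_V^{-1}\int_{\cX_V}J_\sigma(f^V)\rd\sigma.
\]
\end{prop}

\begin{proof}
Let $s\in F^\times$ be a square, so that $\Omega(s\bx)=\Omega(\bx)$. The forms $Q$ and $Q_V$ are the same function of the invariants, and $\dim\fx=\dim\fy^V$. So the infinitesimal version of \eqref{eq:measure} gives
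\[
\int_\fx\Omega(\bx)f_\natural(s\bx)\psi(-Q(\bx))\rd\bx=\sum_V\int_{\fy^V}f^V_\natural(s\by)\psi(-Q_V(\by))\rd\by.
\]
Apply Lemma~\ref{lem:weil} on the left and \eqref{eq:weil} on the right, and rescale the variables. We obtain
\[
\varepsilon(Q)^{-1}\int_\fx\Omega\,\widehat{f_\natural}\,\psi(s^2Q)=\sum_V\varepsilon(Q_V)^{-1}\int_{\fy^V}\widehat{f^V_\natural}\,\psi(s^2Q_V).
\]
Let $s\to0$. By dominated convergence and Fourier inversion,
\begin{equation}\label{eq:origin}
\int_\fx\Omega\,\widehat{f_\natural}=\sum_V\frac{\varepsilon(Q)}{\varepsilon(Q_V)}f_\natural^V(0).
\end{equation}
Choose an orthogonal basis of $V$, with norms $a_1,\dots,a_n$ for $\langle\cdot,\cdot\rangle$. Then $Q_V$ is the orthogonal sum of $Q|_\ft$, of the forms $-a_ia_j\Nm_{E/F}$ for $i<j$, and of the forms $a_i\Nm_{E/F}$. Modulo norms we have $\prod(-a_i)\equiv(2t^{-1})^n\disc V\equiv(2\tau)^n\disc V$, because $t^{-1}\equiv-t$ and $(-t)^n=\tau^n$. Hence
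\[
\frac{\varepsilon(Q_V)}{\varepsilon(Q)}=\lambda(\psi)^{\frac{n(n+1)}2}\prod_{i<j}\eta(a_ia_j)\prod_i\eta(-a_i)
=\lambda(\psi)^{\frac{n(n+1)}2}\eta((2\tau)^n\disc V)^n.
\]
Now combine \eqref{eq:origin} with Proposition~\ref{prop:linear} and \eqref{eq:unitary}, and recall that $-t=(-1)^{n-1}\tau$.
\end{proof}

\subsection{Separating the spectrum}

\begin{prop}\label{prop:complete}
If $\{f^V\}$ is a complete transfer of $f$, then $J_\pi(f^V)=\kappa_VI_{\BC(\pi)}(f)$ for every $V$ and every irreducible tempered representation $\pi$ of $\U_V$ with $m(\pi)\ne0$.
\end{prop}

\begin{proof}
For $\Pi=\Pi_1\boxtimes\Pi_2\in\cX$ put
\[
\mathcal E(\Pi)=I_\Pi(f)-\sum_V\kappa_V^{-1}\sum_{\sigma\in\cX_V,\ \BC(\sigma)=\Pi}J_\sigma(f^V).
\]
By (S2) this function is continuous and integrable, and by Proposition~\ref{prop:integrated} its integral is zero. Applying $z_1^{(1)}z_2^{(2)}$ to all the test functions multiplies $\mathcal E(\Pi)$ by $z_1(\Pi_1)z_2(\Pi_2)$. So Corollary~\ref{coro:multiplier} gives
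\[
\int_\cX z_1(\Pi_1)z_2(\Pi_2)\mathcal E(\Pi)\rd\Pi=0
\]
for all multipliers $z_1,z_2$. The products $z_1\otimes z_2$ span a unital algebra of bounded continuous functions that is stable under conjugation. By Lemma~\ref{lem:separate}, $\cX$ injects continuously into the compact spectrum of its uniform closure. By the Stone--Weierstrass theorem, the image there of the finite Radon measure $\mathcal E\rd\Pi$ is zero. So this measure vanishes on every compact subset of $\cX$, and $\mathcal E=0$ by continuity. Finally, by (S4), the double sum in $\mathcal E(\BC(\pi))$ reduces to $\kappa_V^{-1}J_\pi(f^V)$.
\end{proof}

\subsection{The characterization of matching}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ and $f^V$ be arbitrary. Let $\cT\subset\cX_V$ be the open set on which the linear form $J_\sigma$ is nonzero. By (S4), each $\sigma\in\cT$ has a unique constituent $\pi$ with $m(\pi)\ne0$, we have $J_\sigma=J_\pi$, and $\BC$ is injective on $\cT$.

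By Lemma~\ref{lem:dense} there is a sequence $f_k\to f$ of functions with complete transfers $\{f_k^{V}\}$. Propositions~\ref{prop:ltf} and~\ref{prop:complete} give
\[
\int_{\cA^V}\abs{O_{f_k}-O_{f^V}}^2=C_V\int_\cT\abs{\kappa_VI_{\BC(\sigma)}(f_k)-J_\sigma(f^V)}^2\rd\sigma.
\]
By (S2), $I_{\BC(\sigma)}(f_k)$ tends to $I_{\BC(\sigma)}(f)$ in $L^2(\cT)$. The same identity with $f_l^V$ in place of $f^V$ shows that $O_{f_k}$ is a Cauchy sequence in $L^2(\cA^V)$. It converges pointwise to $O_f$. In the limit we obtain
\begin{equation}\label{eq:final}
\int_{\cA^V}\abs{O_f-O_{f^V}}^2=C_V\int_\cT\abs{\kappa_VI_{\BC(\sigma)}(f)-J_\sigma(f^V)}^2\rd\sigma.
\end{equation}
Both integrands are continuous and both measures have full support. So $f$ and $f^V$ match if and only if the identity in (2) holds for all $\pi$ with $J_\pi\ne0$. If $m(\pi)\ne0$ and $J_\pi=0$, then $I_{\BC(\pi)}(f_k)=0$ for all $k$ by Proposition~\ref{prop:complete}. Hence $I_{\BC(\pi)}(f)=0$, and the identity holds for such $\pi$ in any case.
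\end{proof}

\end{document}
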